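\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Core}{Core}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Bounds on Slopes of Subbundles of Direct Images of General Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A degree $n$ cover of a curve of genus $g$ turns line bundles upstairs into rank $n$ bundles downstairs. How unstable can the image of a general line bundle be? Beauville conjectured that it is semistable if $g=1$ and stable if $g\geq 2$. We prove two bounds that hold for every cover. For $g\geq 2$, in characteristic zero, we prove the conjectured inequality for all subbundles of rank or corank at most $\frac14((g-1)n^2)^{1/3}$. For $g\geq 1$, in any characteristic, we prove that all Harder--Narasimhan slopes lie within $9/\sqrt n$ of their average. We do not prove the full conjecture.
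\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Direct images of line bundles under covers of curves are a basic source of vector bundles. When the cover is general, they can be studied by degeneration. When the cover is fixed, only the line bundle can move. We show that moving it by one point at a time already forces strong constraints on the subbundles of its direct image.

Let $\pi\colon X\to Y$ be a finite morphism of degree $n\geq 2$ between smooth connected projective curves over an algebraically closed field $\Bbbk$. Let $g$ be the genus of $Y$ and $g_X$ the genus of $X$. We write $\mu(E)=\deg E/\rk E$ for the slope of a vector bundle $E$, and $\mu_{\max}(E)$ and $\mu_{\min}(E)$ for its extreme Harder--Narasimhan slopes.

\begin{conjecture}[Beauville \cite{Bea00,Bea06}]\label{conj}
If $L$ is a general line bundle of any degree on $X$, then $\pi_*L$ is semistable when $g=1$ and stable when $g\geq 2$.
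\end{conjecture}

Our first theorem proves the conjectured inequality in a range of ranks that grows like $n^{2/3}$.

\begin{theorem}\label{thm:exact}
Suppose $g\geq 2$ and $\operatorname{char}\Bbbk=0$. Let $L$ be a general line bundle of any degree on $X$. Then $\mu(A)<\mu(\pi_*L)$ for every subbundle $A\subset\pi_*L$ whose rank $a$ satisfies
\[
1\leq\min(a,n-a)\leq \tfrac14\big((g-1)n^2\big)^{1/3}.
\]
\end{theorem}

Our second theorem covers all ranks, with an error term that is independent of both genera and of the ramification.

\begin{theorem}\label{thm:all}
Suppose $g\geq 1$, and let $\Bbbk$ have any characteristic. Let $L$ be a general line bundle of any degree on $X$. Then every subbundle $A\subset\pi_*L$ of rank $a$ satisfies
\[
\deg A\leq a\,\mu(\pi_*L)+\frac{9\min(a,n-a)}{\sqrt n}.
\]
In particular, every Harder--Narasimhan slope of $\pi_*L$ is within $9/\sqrt n$ of $\mu(\pi_*L)$.
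\end{theorem}

These theorems fall short of Conjecture \ref{conj}. Outside the range of Theorem \ref{thm:exact}, we bound a possible violation but do not exclude it.

The hypothesis $g\geq 1$ cannot be dropped from Theorem \ref{thm:all}. If $Y=\PP^1$ and $L$ is general with $0<\chi(L)=a<n$, then $\pi_*L\simeq\cO^{a}\oplus\cO(-1)^{n-a}$. The subbundle $\cO^a$ exceeds the semistability bound by $a(n-a)/n$, which can be about $n/4$.

The proof of Theorem \ref{thm:all} compares subbundles belonging to different line bundles inside a single field. Set $K\coloneqq\Bbbk(X)$, and call a $\Bbbk(Y)$-linear subspace of $K$ simply a \emph{subspace}. For a divisor $D$ on $X$, the bundle $E_D\coloneqq\pi_*\cO_X(D)$ is a subsheaf of the constant sheaf $K$. Its sections lying in a subspace $V$ form a subbundle $E_D[V]$ of rank $\dim V$, and every subbundle arises in this way. Set $\deg_DV\coloneqq\deg E_D[V]$. Our basic tool is the following inequality.

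\begin{proposition}\label{prop:submod}
For any divisors $D,D'$ and subspaces $V,V'$, we have
\[
\deg_{\min(D,D')}(V\cap V')+\deg_{\max(D,D')}(V+V')\geq\deg_DV+\deg_{D'}V'.
\]
Equality holds if and only if $E_D[V]+E_{D'}[V']=E_{\max(D,D')}[V+V']$.
\end{proposition}

We apply it to subspaces that are extremal over all degrees at once, with a concave penalty on the dimension. The simplest penalty already gives the sharp bound for $\PP^1$.

\begin{example}
Fix $\lambda>1$ and set $P(v)=\lambda v(n-v)/n$. Suppose that $\deg_DV-\mu(E_D)\dim V-P(\dim V)$ takes a positive value for general $D$ of some degree. Maximize it over the degree and over $V$. Take maximizers $A$ and $A'$ for two divisors $D+x$ and $D+x'$, and let $k=\dim A/(A\cap A')$. Comparing $A$ and $A'$ with $A\cap A'$ and $A+A'$ gives $k\geq 1$ and $2\lambda k^2/n\leq 2k/n$ (Lemma \ref{lem:square}), which is absurd. Letting $\lambda\to 1$, we find that no subbundle of rank $a$ exceeds the semistability bound by more than $a(n-a)/n$.
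\end{example}

For Theorem \ref{thm:all} we use a much smaller penalty, which only forces $k$ to be of size at most $\sqrt n$. We then extract from $A/(A\cap A')$ a nonzero bundle that does not change when the line bundle moves. On the other hand, this bundle is twisted by $\eta$ when the line bundle is twisted by $\pi^*\eta$. For $g\geq1$ the two properties are incompatible.

\subsection{Subbundles of small rank}
Theorem \ref{thm:exact} rests on a much stronger inequality for ranks below $\sqrt n$.

\begin{theorem}\label{thm:small}
Suppose $g\geq 2$ and $\operatorname{char}\Bbbk=0$, and let $L$ be general. Then every subbundle $F\subset\pi_*L$ of rank $r\geq1$ satisfies
\[
\mu(F)\leq\mu(\pi_*L)-(g-1)+\frac{(g-1)r^2+(r-1)/2}{n}.
\]
\end{theorem}

By Hirschowitz's bound (Theorem \ref{thm:hir}), every bundle $E$ of rank $n>r$ has a rank $r$ subbundle of slope greater than $\mu(E)-(g-1)-1/r$. So Theorem \ref{thm:small} is asymptotically sharp when $g$ is fixed, $r\to\infty$, and $r^2/n\to0$.

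\subsection{Bundles of higher rank}
Beauville also stated his conjecture for general vector bundles on $X$. Our bounds carry over to that setting.

\begin{corollary}\label{cor:higher}
Let $W$ be a general vector bundle of rank $r$ and any degree on $X$. Then Theorems \ref{thm:exact} and \ref{thm:all} hold for $\pi_*W$, with $n$ replaced by $rn$.
\end{corollary}

\subsection{Previous work}
Beauville \cite{Bea00} proved Conjecture \ref{conj} for \'etale covers, for $n<(\sqrt3+1)g-1$, and for $|\chi(L)|\leq g+g^2/n$. Mehta and Pauly \cite{MP} treated the Frobenius morphism. Coskun, Larson, and Vogt \cite{CLV1} proved the conjecture for a general member of each component of the Hurwitz space, by degenerating $X$. Their survey \cite{CLV2} records the case of an arbitrary cover as open. Our results apply to every cover and every degree of $L$, and their interest is greatest when $n$ is large compared to $g$.

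Several of our ideas have precedents. Playing an extremal object against its translates by means of a submodular inequality is Hamidoune's isoperimetric method \cite{Ham}. Bachoc, Serra, and Z\'emor \cite{BSZ} used it for subspaces of a field extension. The case $r=1$ of Theorem \ref{thm:small}, and the strategy of passing from a subbundle to a line subbundle of large degree, go back to \cite{Bea00}. For fixed $g$ and large $n$, line subbundles only rule out ranks up to about $g$. We use subbundles of rank about $n^{1/3}$ instead. Finally, bundles that have sections after every degree zero twist, as in Proposition \ref{prop:raynaud}, were first studied by Raynaud \cite{Ray}.

\subsection{Outline}
In Section \ref{sec:constraints} we prove Proposition \ref{prop:submod} and study extremal subspaces. In Section \ref{sec:core} we attach an invariant, the core, to certain elementary modifications. Section \ref{sec:all} combines the two to prove Theorem \ref{thm:all}. Section \ref{sec:small}, which is independent of the earlier sections, proves Theorems \ref{thm:small} and \ref{thm:exact}. Section \ref{sec:higher} proves Corollary \ref{cor:higher}.

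\section{Constraints on extremal subspaces}\label{sec:constraints}

In this section we choose an extremal subspace and describe how it moves with the line bundle. We begin with the basic inequality.

\begin{proof}[Proof of Proposition \ref{prop:submod}]
Inside $K$ we have $E_D[V]\cap E_{D'}[V']=E_{\min(D,D')}[V\cap V']$. This gives an exact sequence
\[
0\to E_{\min(D,D')}[V\cap V']\to E_D[V]\oplus E_{D'}[V']\to E_D[V]+E_{D'}[V']\to0.
\]
The last term is a subsheaf of full rank in $E_{\max(D,D')}[V+V']$. The two sides of the inequality therefore differ by its colength.
\end{proof}

For $x\in X$, the sheaf $E_D/E_{D-x}$ has length one. Hence
\begin{equation}\label{eq:step}
\deg_DV-\deg_{D-x}V\in\{0,1\}\quad\text{for every subspace }V.
\end{equation}
By Riemann--Roch, the slope of $E_D$ for $\deg D=d$ is
\begin{equation}\label{eq:mu}
\mu_d\coloneqq\frac{d+1-g_X}{n}+g-1.
\end{equation}

\begin{definition}
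For $0\leq v\leq n$, the largest degree of a rank $v$ subbundle of $\pi_*L$ is an upper semicontinuous function of $L\in\Pic^d(X)$, because relative Quot schemes are proper. Let $s(d,v)$ be its minimum value. A divisor $D$ of degree $d$ is \emph{generic} if $\cO_X(D)$ attains this minimum for every $v$.
\end{definition}

The classes of generic divisors form a dense open subset of $\Pic^d(X)$. By the projection formula, genericity is preserved under adding a divisor pulled back from $Y$, and $s(d+n,v)=s(d,v)+v$.

For the rest of this section, fix a strictly concave function $P\colon[0,n]\to\RR$ that is differentiable on $(0,n)$ and vanishes at $0$ and $n$. Set
\[
\Phi(d,v)\coloneqq s(d,v)-v\mu_d-P(v).
\]
This function is periodic in $d$ and vanishes for $v=0$ and $v=n$. \emph{Assume that $\Phi$ takes a positive value}, and fix a pair $(d,a)$ at which it is largest. Then $0<a<n$. Set
\[
s\coloneqq s(d,a),\qquad \nu\coloneqq\mu_d+P'(a).
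\]
For a divisor $D$ of degree $d+i$, define the \emph{defect} of a subspace $V$ to be
\[
\delta_D(V)\coloneqq s-\nu a+\Big(\nu+\frac in\Big)\dim V-\deg_DV.
\]
Proposition \ref{prop:submod} gives
\begin{equation}\label{eq:defect}
\delta_D(V\cap V')+\delta_D(V+V')\leq\delta_D(V)+\delta_D(V').
\end{equation}

\begin{lemma}\label{lem:extremal}
Let $D$ be a generic divisor.
\begin{enumerate}
\item We have $\delta_D(V)\geq0$ for every subspace $V$.
\item If $\deg D=d$, there is a unique subspace $A_D$ of dimension $a$ with $\deg_DA_D=s$. It has defect zero.
\item Suppose $\deg D=d$. If $D-x$ is generic, then $\deg_{D-x}A_D=s-1$. If $D+x$ is generic, then $\deg_{D+x}A_D=s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\deg D=d+i$ and $v=\dim V$. Using the maximality of $\Phi(d,a)$ and then the concavity of $P$, we get
\begin{align*}
\deg_DV&\leq\Phi(d,a)+v\mu_{d+i}+P(v)\\
&\leq\Phi(d,a)+v\mu_{d+i}+P(a)+P'(a)(v-a)\\
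&=s-\nu a+(\nu+i/n)v.
\end{align*}

(2) Existence and the value of the defect are immediate from the definitions. Suppose two such subspaces meet in dimension $a-k$ with $k\geq1$. Proposition \ref{prop:submod} gives $s(d,a-k)+s(d,a+k)\geq2s$. By strict concavity $\Phi(d,a-k)+\Phi(d,a+k)>2\Phi(d,a)$, a contradiction.

(3) We have $\delta_{D\pm x}(A_D)=s\pm a/n-\deg_{D\pm x}A_D$. Now apply (1), \eqref{eq:step}, and $0<a<n$.
\end{proof}

\begin{definition}
A \emph{square} is a triple $(D,x,x')$, where $\deg D=d-1$ and $x\neq x'$ are points of $X$, such that the four divisors $D$, $D+x$, $D+x'$, and $D+x+x'$ are generic. Given a square, we write
\[
A=A_{D+x},\qquad A'=A_{D+x'},\qquad I=A\cap A',\qquad S=A+A',\qquad k=\dim A/I.
\]
\end{definition}

For fixed $x\neq x'$, being a square is a dense open condition on the class of $D$.

\begin{lemma}\label{lem:square}
For every square, we have $k\geq1$ and
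\[
2P(a)-P(a-k)-P(a+k)\leq\frac{2k}{n}.
\]
Moreover, $\delta_D(I)+\delta_{D+x+x'}(S)=2k/n-T$, where $T$ is the colength of $E_{D+x}[A]+E_{D+x'}[A']$ in $E_{D+x+x'}[S]$.
\end{lemma}
\begin{proof}
The proof of Proposition \ref{prop:submod} shows that
\begin{equation}\label{eq:T}
\deg_DI+\deg_{D+x+x'}S=2s+T.
\end{equation}
If $k=0$, then $I=S=A$, and the left side is $2s-1$ by Lemma \ref{lem:extremal}(3). Since $T\geq0$, we conclude that $k\geq1$.

The formula for the defects is a restatement of \eqref{eq:T}. Finally, $(a-k)\mu_{d-1}+(a+k)\mu_{d+1}=2a\mu_d+2k/n$, so \eqref{eq:T} gives
\[
2\Phi(d,a)\geq\Phi(d-1,a-k)+\Phi(d+1,a+k)\geq2\Phi(d,a)-\frac{2k}n+2P(a)-P(a-k)-P(a+k).\qedhere
\]
\end{proof}

The next lemma gives two descriptions of the same pair of bundles, one from each of two opposite sides of a square.

\begin{lemma}\label{lem:pair}
Suppose a square has $2k<n$. Then inclusion induces isomorphisms
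\[
N\coloneqq\frac{E_{D+x}[A]}{E_D[I]}\simeq\frac{E_{D+x+x'}[S]}{E_{D+x'}[A']},
\qquad
N^-\coloneqq\frac{E_{D}[A]}{E_D[I]}\simeq\frac{E_{D+x'}[S]}{E_{D+x'}[A']}.
\]
The sheaf $N$ is a vector bundle of rank $k$, and $N/N^-$ has length one. Furthermore,
\[
\mu_{\min}(N)\geq\nu\geq\mu_{\max}(N^-)\qquad\text{and}\qquad\frac{a-k}{n}\leq\deg N-\nu k\leq\frac{a+k}{n}.
\]
\end{lemma}
\begin{proof}
Defects are nonnegative, so the integer $T$ of Lemma \ref{lem:square} satisfies $T\leq2k/n<1$. Thus $T=0$, which gives the first isomorphism. By Lemma \ref{lem:extremal}(3) we have $E_{D+x'}[A']=E_{D+x+x'}[A']$, so $N$ is locally free. The same lemma shows that $N/N^-$ has length one.

The first isomorphism maps $N^-$ into $E_{D+x'}[S]/E_{D+x'}[A']$. This last sheaf is not all of $N$, because $E_{D+x}[A]\cap E_{D+x'}=E_D[A]\neq E_{D+x}[A]$. The second isomorphism follows.

A quotient bundle of $N$ has the form $E_{D+x}[A]/E_{D+x}[V]$, and its degree is $\nu\dim(A/V)+\delta_{D+x}(V)$. A subbundle of $N^-$ has the form $E_{D+x'}[V]/E_{D+x'}[A']$, and its degree is $\nu\dim(V/A')-\delta_{D+x'}(V)$. This proves the slope inequalities. Finally,
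\[
\deg N-\nu k=\frac{a-k}{n}+\delta_D(I),
\]
and $0\leq\delta_D(I)\leq2k/n$ by Lemma \ref{lem:square}.
\end{proof}

\section{The core of an elementary modification}\label{sec:core}

The pair $(N,N^-)$ changes as the square moves, but it will turn out to change only by pieces of slope very close to $\nu$. In this section we show that all such pieces of small rank have exactly the same slope, and we construct an invariant that ignores them.

\begin{lemma}\label{lem:round}
Let $\nu,\kappa,\tau$ be real numbers with $\kappa\geq1$, $\tau>0$, and $2\kappa\tau<1$. There is a real number $\sigma$ with $|\sigma-\nu|\leq\tau$ such that, for all integers $e$ and $w$ with $1\leq w\leq\kappa$,
\[
e\geq\nu w-\tau\implies e\geq\sigma w,\qquad\qquad e\leq\nu w+\tau\implies e\leq\sigma w.
\]
\end{lemma}
\begin{proof}
If there are no integers $p,q$ with $1\leq q\leq\kappa$ and $|p-\nu q|\leq\tau$, then $\sigma=\nu$ works. Otherwise choose such a pair and set $\sigma=p/q$. If $e\geq\nu w-\tau$, then
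\[
qe-pw=q(e-\nu w)-w(p-\nu q)\geq-2\kappa\tau>-1.
\]
The left side is an integer, so $e\geq\sigma w$. The other implication is symmetric.
\end{proof}

Fix a real number $\sigma$. Call a vector bundle on $Y$ \emph{neutral} if it is zero or semistable of slope $\sigma$. Recall that kernels, images, and cokernels of maps between neutral bundles are neutral, as are extensions of neutral bundles.

\begin{definition}
A pair of vector bundles $N^-\subset N$ on $Y$ is \emph{admissible} if:
\begin{enumerate}
\item $N/N^-$ has length one;
\item $\mu_{\min}(N)\geq\sigma\geq\mu_{\max}(N^-)$;
\item and $\theta\coloneqq\deg N-\sigma\rk N$ satisfies $0<\theta<1$.
\end{enumerate}
For such a pair, let $N^+\subset N$ be the part of the Harder--Narasimhan filtration with slopes greater than $\sigma$, so that $N/N^+$ is neutral. Let $Z\subset N^-$ be the largest neutral subsheaf. The \emph{core} of the pair is
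\[
\Core(N,N^-)\coloneqq N^+/(N^+\cap Z).
\]
\end{definition}

Twisting a pair by a line bundle of degree zero twists its core by the same line bundle.

\begin{lemma}\label{lem:core}
Let $(N,N^-)$ be admissible.
\begin{enumerate}
\item Let $Z_1\subset N^-$ be a subsheaf with $\deg Z_1=\sigma\rk Z_1$. Then $(N/Z_1,N^-/Z_1)$ is admissible and has the same core.
\item Let $N_1\subset N$ be a subbundle with $\deg(N/N_1)=\sigma\rk(N/N_1)$. Then $(N_1,N_1\cap N^-)$ is admissible and has the same core.
\item The core is a nonzero vector bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sheaf $Z_1$ is neutral because $\mu_{\max}(N^-)\leq\sigma$. Let $t$ be the length of the torsion of $N/Z_1$, and let $G$ be its torsion-free quotient. Then $\theta-t=\deg G-\sigma\rk G\geq0$, so $t=0$. Thus $N/Z_1$ is a vector bundle with the same value of $\theta$, and $\mu_{\min}(N/Z_1)\geq\sigma$. A subsheaf of $N^-/Z_1$ of slope greater than $\sigma$ would pull back to such a subsheaf of $N^-$. Hence the new pair is admissible.

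The image of $N^+$ in $N/Z_1$ has all slopes greater than $\sigma$. The quotient by this image is the cokernel of $Z_1\to N/N^+$, which is neutral. So the image of $N^+$ is $(N/Z_1)^+$. The largest neutral subsheaf of $N^-/Z_1$ is $Z/Z_1$. Therefore both cores equal the image of $N^+$ in $N/Z$.

(2) The bundle $N/N_1$ is neutral because $\mu_{\min}(N)\geq\sigma$. We have $\deg N_1-\sigma\rk N_1=\theta>0$, so $N_1$ is not contained in $N^-$, and $N_1\cap N^-$ has colength one in $N_1$. If a quotient $N_1/N_2$ had slope less than $\sigma$, then so would $N/N_2$. Hence the new pair is admissible.

The map $N^+\to N/N_1$ vanishes. The sheaf $N_1/N^+$ is the kernel of $N/N^+\to N/N_1$, so it is neutral, and $N_1^+=N^+$. The sheaf $Z\cap N_1$ is the kernel of $Z\to N/N_1$, so it is the largest neutral subsheaf of $N_1\cap N^-$. Both cores therefore equal $N^+/(N^+\cap Z)$.

(3) Since $\theta>0$, we have $N^+\neq0$. Since $\mu(N^+)>\sigma$, we have $N^+\not\subset Z$. So the core is a nonzero subsheaf of $N/Z$, which is locally free by (1).
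\end{proof}

\section{Bounding subbundles of every rank}\label{sec:all}

We now choose the penalty and put the two previous sections together.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Set
\[
P(v)\coloneqq\frac6n\Big(n^{3/2}-v^{3/2}-(n-v)^{3/2}\Big).
\]
Since $n^{3/2}-(n-v)^{3/2}\leq\frac32v\sqrt n$ and $P(v)=P(n-v)$, we have $P(v)\leq9\min(v,n-v)/\sqrt n$. So it is enough to show that the function $\Phi$ of Section \ref{sec:constraints} is never positive. Suppose that it is positive somewhere, and keep the notation of that section. Set
\[
m\coloneqq\min(a,n-a),\qquad\kappa\coloneqq\tfrac49\sqrt m,\qquad\tau\coloneqq3\kappa/n.
\]

\medskip\noindent\textbf{Claim 1: every square has $1\leq k\leq\kappa$.}
The function $-P''(v)=\frac{9}{2n}\big(v^{-1/2}+(n-v)^{-1/2}\big)$ is convex. Hence
\[
2P(a)-P(a-k)-P(a+k)=\int_{-k}^k(k-|t|)\big({-P''}(a+t)\big)\,dt\geq-k^2P''(a)\geq\frac{9k^2}{2n\sqrt m}.
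\]
The claim now follows from Lemma \ref{lem:square}.

\medskip
Squares exist, so $\kappa\geq1$. Using $\kappa^2=16m/81$ and $m\leq n/2$, we obtain
\begin{equation}\label{eq:numerics}
2\kappa<n,\qquad2\kappa\tau=\frac{6\kappa^2}{n}<1,\qquad\kappa+3\kappa^2\leq4\kappa^2<m.
\end{equation}
Thus Lemma \ref{lem:pair} applies to every square. Fix a number $\sigma$ as in Lemma \ref{lem:round}.

\medskip\noindent\textbf{Claim 2: the pair $(N,N^-)$ of every square is admissible.}
All bundles involved have rank at most $\kappa$. So Lemmas \ref{lem:pair} and \ref{lem:round} give $\mu_{\min}(N)\geq\sigma\geq\mu_{\max}(N^-)$. Since $k|\sigma-\nu|\leq3\kappa^2/n$, Lemma \ref{lem:pair} also gives
\[
\frac{a-\kappa-3\kappa^2}{n}\leq\deg N-\sigma k\leq\frac{a+\kappa+3\kappa^2}{n}.
\]
By \eqref{eq:numerics}, this number lies strictly between $0$ and $1$.

\medskip
Write $C(D,x,x')$ for the core of this pair. It is a nonzero vector bundle of rank at most $n$.

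\medskip\noindent\textbf{Claim 3: if $(D,x,x')$ and $(D,x,x'')$ are squares, then their cores are isomorphic.}
The two squares have the same subspace $A=A_{D+x}$. Let $I,I'\subset A$ be the two intersections, and set $J=I+I'$. Then $Z_1\coloneqq E_D[J]/E_D[I]$ is a subbundle of the bundle $N^-$ of the first square. Let $w\leq\kappa$ be its rank. We have
\begin{align*}
\deg Z_1&=(\nu-1/n)w+\delta_D(I)-\delta_D(J)\\
&\geq\nu w-w/n-\delta_D(I')&&\text{by \eqref{eq:defect} and Lemma \ref{lem:extremal}(1)}\\
&\geq\nu w-\tau&&\text{by Lemma \ref{lem:square}.}
\end{align*}
If $w\geq1$, Lemma \ref{lem:round} gives $\deg Z_1\geq\sigma w$, and Claim 2 gives the reverse inequality. So $\deg Z_1=\sigma w$, and this also holds when $w=0$. By Lemma \ref{lem:core}(1),
\[
C(D,x,x')\simeq\Core\big(E_{D+x}[A]/E_D[J],\;E_D[A]/E_D[J]\big).
\]
The right side is symmetric in the two squares.

\medskip\noindent\textbf{Claim 4: if $(B-x',x,x')$ and $(B-x'',x,x'')$ are squares, then their cores are isomorphic.}
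The two squares have the same subspace $A'=A_B$. Let $S,S'\supset A'$ be the two sums, and set $J=S\cap S'$. By Lemma \ref{lem:pair}, the pair of the first square is
\[
N=E_{B+x}[S]/E_B[A'],\qquad N^-=E_B[S]/E_B[A'].
\]
Let $N_1\coloneqq E_{B+x}[J]/E_B[A']$. The quotient $N/N_1=E_{B+x}[S]/E_{B+x}[J]$ is a vector bundle of rank $w\leq\kappa$. As in Claim 3,
\[
\deg(N/N_1)=(\nu+1/n)w+\delta_{B+x}(J)-\delta_{B+x}(S)\leq\nu w+w/n+\delta_{B+x}(S')\leq\nu w+\tau.
\]
Lemma \ref{lem:round} and Claim 2 now give $\deg(N/N_1)=\sigma w$. By Lemma \ref{lem:core}(2),
\[
C(B-x',x,x')\simeq\Core\big(E_{B+x}[J]/E_B[A'],\;E_B[J]/E_B[A']\big).
\]
Again the right side is symmetric in the two squares.

\medskip\noindent\textbf{Completing the proof.}
Fix distinct points $x,z\in X$ and write $C(D)\coloneqq C(D,x,z)$. For any points $x',x''\neq x$, Claims 3 and 4 give
\begin{equation}\label{eq:move}
C(D)\simeq C(D,x,x')\simeq C(D+x'-x'',x,x'')\simeq C(D+x'-x''),
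\end{equation}
provided that the four triples involved are squares. This is a dense open condition on the class of $D$.

Since $g\geq1$, the curve $Y$ embeds in its Jacobian, which has only finitely many points of order at most $n$. So we may choose $y,y'\in Y\setminus\{\pi(x)\}$ such that $\eta\coloneqq\cO_Y(y-y')$ satisfies $\eta^j\not\simeq\cO_Y$ for $1\leq j\leq n$. The divisor $\pi^*(y-y')$ is a sum of $n$ differences $x'-x''$ of points other than $x$. Applying \eqref{eq:move} $n$ times, we find that $C(D+\pi^*(y-y'))\simeq C(D)$ for general $D$.

On the other hand, adding $\pi^*(y-y')$ to a divisor tensors every bundle $E_\bullet[V]$ with $\eta$. By the uniqueness in Lemma \ref{lem:extremal}(2), it leaves the subspaces $A$ and $A'$ unchanged. Hence $C(D+\pi^*(y-y'))\simeq C(D)\otimes\eta$. Taking determinants gives $\eta^{\rk C(D)}\simeq\cO_Y$, contrary to the choice of $\eta$.

This proves the inequality of the theorem. Applying it to the first and the last proper step of the Harder--Narasimhan filtration gives the statement about slopes.
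\end{proof}

\section{Bounding subbundles of small rank}\label{sec:small}

In this section we prove Theorems \ref{thm:small} and \ref{thm:exact}. Throughout, $g\geq2$ and $\operatorname{char}\Bbbk=0$. We first show that a bundle on $X$ which has sections after every twist cannot have very small slope.

\begin{proposition}\label{prop:raynaud}
Let $W$ be a vector bundle of rank $r$ on $X$ such that $H^0(W\otimes M)\neq0$ for all $M\in\Pic^0(X)$. Then
\[
\mu_{\max}(W)\geq g_X-\frac{r-1}{2}.
\]
\end{proposition}
\begin{proof}
Let $h(j)$ be the value of $h^0(W\otimes M)$ for general $M\in\Pic^j(X)$. Twisting $W$ by a line bundle of negative degree only strengthens the conclusion, so we may assume that $h(-1)=0<h(0)$.

For a line bundle $M$, let $V_M\subset W$ be the smallest subbundle such that $H^0(V_M\otimes M)=H^0(W\otimes M)$. For general $x\in X$, vanishing at $x$ imposes $\rk V_M$ conditions on these sections. Hence for general $M$ of degree $j$,
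\[
\rk V_M=r_j\coloneqq h(j)-h(j-1).
\]
Since $V_{M(-x)}\subset V_M$, we have $1\leq r_0\leq r_1\leq\dots\leq r$. Let $j\geq0$ be the least index with $r_{j+1}=r_j$. Then $r_i\geq i+1$ for $0\leq i\leq j$. In particular,
\[
j\leq r-1\qquad\text{and}\qquad h(j-1)\geq j(j+1)/2.
\]

\medskip\noindent\textbf{Claim: there is a subbundle $V\subset W$ such that $V_M=V$ for general $M\in\Pic^j(X)$.}
For general $(M,x,x')$, the subbundles $V_M$ and $V_{M(x-x')}$ are contained in $V_{M(x)}$, and all three have rank $r_j$. So they are equal. Repeating this $g_X$ times, we get $V_M=V_{M'}$ for $M'=M(\sum_i(x_i-x_i'))$, whenever the tuple $(M,x_1,x_1',\dots,x_{g_X},x_{g_X}')$ is general. The map sending this tuple to $(M,M')\in\Pic^j(X)\times\Pic^j(X)$ is surjective. Thus $V_M=V_{M'}$ for a general pair $(M,M')$, which proves the claim.

\medskip
Now let $M$ be general of degree $j-1$, and let $x$ be general. All sections of $W\otimes M(x)$, and hence all sections of $W\otimes M$, take values in $V$. Therefore
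\[
h^0(V\otimes M(x))-h^0(V\otimes M)=r_j=\rk V.
\]
By Riemann--Roch, $h^1(V\otimes M(x))=h^1(V\otimes M)$. By Serre duality, every section of $\omega_X\otimes V^\vee\otimes M^{-1}$ vanishes at the general point $x$, and so is zero. Thus
\[
h(j-1)=\chi(V\otimes M)=r_j\big(\mu(V)+j-g_X\big).
\]
It follows that
\[
\mu(V)\geq g_X-j+\frac{j(j+1)}{2r}\geq g_X-\frac{r-1}{2},
\]
because the middle expression decreases in $j$ for $0\leq j\leq r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
A bundle of rank $r$ contains a stable subbundle of rank at most $r$ and at least the same slope, and the asserted bound increases with $r$. So it suffices to treat stable $F$. Fix $d$, $r$, and $e$, and suppose that a dense set of $L\in\Pic^d(X)$ admit a stable subbundle $F\subset\pi_*L$ of rank $r$ and degree $e$. We must show that $e/r$ satisfies the bound. This suffices because, for general $L$, the degrees of the subbundles are bounded above, so only finitely many $e$ could violate it.

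Set $\rho\coloneqq r^2(g-1)+1$. All stable bundles of rank $r$ and degree $e$ occur in a family over a scheme of finite type and dimension $\rho$, namely an \'etale cover of their moduli space. The locus of pairs $(F,L)$ with $\Hom(\pi^*F,L)\neq0$ is closed and dominates $\Pic^d(X)$. Hence there is a stable bundle $F$ for which
\[
\{L\in\Pic^d(X):\Hom(\pi^*F,L)\neq0\}
\]
has an irreducible component $R$ of dimension at least $g_X-\rho$.

If $R'$ is an irreducible closed proper subset of a component of $\Pic(X)$, then $\dim(R'+X)>\dim R'$. Indeed, otherwise $R'$ would be invariant under all the differences $x-x'$, and these generate $\Pic^0(X)$. Adding $\rho$ points to the members of $R$ therefore yields all of $\Pic^{d+\rho}(X)$. So $\Hom(\pi^*F,M)\neq0$ for every $M$ of degree $d+\rho$.

The bundle $\pi^*F$ is semistable, since $\pi$ is separable. Proposition \ref{prop:raynaud}, applied to $\pi^*F^\vee\otimes M$, gives
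\[
d+\rho-n\mu(F)\geq g_X-\frac{r-1}{2}.
\]
By \eqref{eq:mu}, this is the asserted inequality.
\end{proof}

To pass from small ranks to larger ones, we use the following existence theorem.

\begin{theorem}[Hirschowitz \cite{Hir}; see also \cite{CH}]\label{thm:hir}
Let $A$ be a vector bundle of rank $a$ on a curve of genus $g\geq2$, and let $0<r<a$. Then $A$ has a subbundle $F$ of rank $r$ with
\[
r\deg A-a\deg F\leq r(a-r)(g-1)+a-1.
\]
In particular, $\mu(F)>\mu(A)-(g-1)+(g-1)r/a-1/r$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $E=\pi_*L$ and $\gamma=g-1$. Suppose that $A\subset E$ has rank $a$ in the stated range and $\mu(A)\geq\mu(E)$. The dual bundle $E^\vee\simeq\pi_*(L^{-1}\otimes\omega_{X/Y})$ is again the direct image of a general line bundle. It contains $(E/A)^\vee$, which has rank $n-a$ and slope at least $\mu(E^\vee)$. So we may assume that $a\leq n/2$.

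Set $t\coloneqq(n/\gamma)^{1/3}$, so that the hypothesis reads $a\leq n/(4t)$. Note that $(r-1)/2\leq r^2/8$ for all $r$. Applying Theorem \ref{thm:small} to $A$ itself gives
\begin{equation}\label{eq:self}
n\leq a^2+\frac{a-1}{2\gamma}\leq\frac98a^2.
\end{equation}
In particular $a\geq2$. For $0<r<a$, we can also apply Theorem \ref{thm:small} to the subbundle provided by Theorem \ref{thm:hir}. After dividing by $\gamma r$, this gives
\begin{equation}\label{eq:descent}
\frac1a<\frac1{\gamma r^2}+\frac rn+\frac{r-1}{2\gamma rn}\leq\frac1{\gamma r^2}+\frac{9r}{8n}.
\end{equation}

\medskip\noindent\textbf{Case 1: $t<1$.}
Here $\gamma>n$. The first inequality of \eqref{eq:descent} with $r=1$ gives $1/a<1/\gamma+1/n<2/n$, contradicting $a\leq n/2$.

\medskip\noindent\textbf{Case 2: $t\geq1$ and $a\leq\lceil t\rceil$.}
Then $a<2t$ and $a\leq n/(4t)$, so $a^2<n/2$. This contradicts \eqref{eq:self}.

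\medskip\noindent\textbf{Case 3: $t\geq1$ and $a>\lceil t\rceil$.}
Take $r=\lceil t\rceil$, so that $t\leq r<2t$. Since $1/(\gamma t^2)=t/n$, the inequality \eqref{eq:descent} gives
\[
\frac1a<\frac tn+\frac{9t}{4n}<\frac{4t}{n}.
\]
This contradicts $a\leq n/(4t)$.
\end{proof}

\section{Bounds for bundles of higher rank}\label{sec:higher}

It remains to pass from line bundles to vector bundles on $X$. We use the standard reduction, as in \cite{Bea00,CLV1}.

\begin{proof}[Proof of Corollary \ref{cor:higher}]
Choose a finite morphism $f\colon X'\to X$ of degree $r$ from a smooth connected projective curve. For instance, adjoin to $K$ an $r$th root of a function with a simple zero. As $L$ ranges over line bundles on $X'$, the bundle $f_*L$ has rank $r$ and takes every degree. For general $L$, Theorems \ref{thm:exact} and \ref{thm:all}, applied to the degree $rn$ cover $\pi\circ f$, give the desired bounds for $\pi_*(f_*L)$.

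These bounds are upper bounds on the degrees of subbundles of given rank, so they are open conditions in families. The stack of vector bundles of given rank and degree on $X$ is irreducible. Therefore the bounds hold for its general member.
\end{proof}

\end{document}
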